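\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The exact intermittency front of the stochastic heat equation driven by general colored noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the intermittency front of the parabolic Anderson model in $\RR^d$, in the Wick sense, without scaling or monotonicity assumptions on the covariance of the noise. Let $e^{L(t)}$ be the $L^p$ norm of the solution with initial condition $1$. If the time covariance is not integrable and the space covariance vanishes at infinity, then the $p$th moment of a solution with compactly supported initial condition has a sharp front at distance $\sup_{s\le t}\sqrt{2(t-s)L(s)}$. In dimension one this holds for every real $p>1$ with no further assumption. In higher dimensions we need a mild condition on one of the two covariances. For bounded space covariances the decay assumption is optimal. For integrable time covariances we prove a shape theorem and show that the lower and upper fronts coincide.
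\end{abstract}

\section{Introduction}

Let $u$ solve the parabolic Anderson equation
\begin{equation}\label{SHE}
\frac{\partial u}{\partial t}=\frac12\Delta u+\lambda u\diamond\dot W,\qquad t>0,\ x\in\RR^d,
\end{equation}
where $\lambda>0$, $\diamond$ is the Wick product, and $\dot W$ is a centered Gaussian noise with covariance $\gamma(t-s)\Lambda(x-y)$. Unless stated otherwise, the initial condition $u_0\not\equiv0$ is continuous, nonnegative and supported in $\{|x|\le M\}$. For a fixed $p>1$ we write
\[
L(t)=\log\|v_0(t,0)\|_p ,
\]
where $v_0$ is the solution with initial condition $1$ and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

The intermittency front separates the region where $\EE u^p(t,x)$ is large from the region where it is small. Conus and Khoshnevisan \cite{CK} studied it through the sign of
\begin{equation}\label{Sdef}
\mathscr S(\alpha)=\limsup_{t\to\infty}\frac1t\sup_{|x|\ge\alpha t}\log\EE u^p(t,x),
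\end{equation}
and showed that it moves linearly for space-time white noise. Chen and Dalang \cite{CD} found the speed for $p=2$. For noises that are white in time and integers $p\ge2$, Huang, L\^e and Nualart \cite{HLN1} showed that the speed is $\lim_{t\to\infty}\sqrt{2L(t)/t}$.

Noises colored in time were treated by Hu, Huang and Nualart \cite{HHN}. For general covariances and integers $p\ge2$, they placed the front below $t\theta_t$, where $\theta_t$ comes from an estimate of the chaos expansion. They also gave a lower bound when $\Lambda$ dominates a Riesz kernel near the origin. The best later result that we know of is due to Huang, L\^e and Nualart \cite{HLN2}. For $\gamma(t)=|t|^{-\alpha_0}$, $\Lambda\ge0$ homogeneous of degree $-\beta$, and integers $p\ge2$, it places the front asymptotically between
\begin{equation}\label{gap}
a^{\frac a2}(a+1)^{-\frac{a+1}2}\sqrt{2tL(t)}\quad\text{and}\quad\sqrt{2tL(t)},\qquad a=\frac{4-\beta-2\alpha_0}{2-\beta}.
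\end{equation}
These bounds differ by a factor greater than $2$.

We determine the front for general covariances. When $\gamma$ is not integrable and the noise decorrelates in space (see Hypothesis \ref{hyp:main}), Theorem \ref{thm:main} shows that the front is sharp and lies at
\begin{equation}\label{Rdef}
R(t)=\sup_{0\le s\le t}\sqrt{2(t-s)L(s)} .
\end{equation}
The theorem also describes $\log\|u(t,x)\|_p$ uniformly in $x\in\RR^d$. It allows $\gamma$ to oscillate, and $L$ to grow irregularly or faster than every power. As a special case, the lower bound in \eqref{gap} is exact for Riesz kernels, fractional kernels and spatial white noise. Theorem \ref{thm:finite} treats integrable $\gamma$.

Formula \eqref{Rdef} corresponds to Brownian paths that rest for a time $s$ and then travel at constant speed. This strategy already underlies the lower bounds of \cite{HHN,HLN2}, and our main task is to show that no other does better. To do so, we move the places where a path rests closer together, and shift the visits to each place by a common amount of time. This compares $u$ directly with $v_0$ at an earlier time, so the asymptotics of $L$ are not needed.

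Section 2 collects comparison inequalities for the moments. Section 3 contains the upper bound, the main theorem, explicit cases, the optimality of the decay assumption, and the case of integrable $\gamma$.

\section{Preliminaries}

The covariances $\gamma$ and $\Lambda\not\equiv0$ are nonnegative, nonnegative definite and locally integrable. If $d=1$, we also allow $\Lambda$ to be the Dirac mass. Let $\mu$ be the Fourier transform of $\Lambda$ and let $p_h$ be the heat kernel. Set
\begin{gather*}
\Lambda_h=p_h*\Lambda,\qquad m(h)=\Lambda_h(0),\qquad I(h)=\int_0^hm(r)\,dr,\\
\Gamma_t=\int_0^t\gamma(s)\,ds,\qquad G_t=\int_0^t\!\int_0^t\gamma(s-r)\,ds\,dr .
\end{gather*}
The function $m$ is positive, continuous and nonincreasing, and $\Lambda_h\le m(h)$. Dalang's condition is assumed throughout.

\begin{hypothesis}
$\int_{\RR^d}(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$, or equivalently $I(1)<\infty$.
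\end{hypothesis}

Then \eqref{SHE} has a unique mild Skorohod solution for every bounded initial condition, and all its moments are finite \cite{HHNT,HLN2}. The Cauchy--Schwarz inequality for the form defined by $\gamma$ gives $G_{2t}\le4G_t$ and the last inequality in
\begin{equation}\label{Gfacts}
G_t\le2t\Gamma_t\le G_{2t}\le16G_{t/2},\qquad \sup_{s\in\RR}\int_s^{s+1}\gamma(r)\,dr\le\sqrt{G_1G_2}.
\end{equation}

Let $u_\delta$ be the solution with $\Lambda$ replaced by $\Lambda_\delta$. The spectral measures $e^{-\delta|\xi|^2/2}\mu$ increase to $\mu$ as $\delta\downarrow0$. Along any such sequence, the corresponding noises can therefore be realized as partial sums of a series of independent noises with sum $W$. The chaos kernels of the solution do not depend on the covariance, so the $u_\delta(t,x)$ form a martingale closed by $u(t,x)$. Hence
\begin{equation}\label{approx}
\|u_\delta(t,x)\|_p\uparrow\|u(t,x)\|_p .
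\end{equation}

Suppose now that the space covariance is bounded and continuous, and let $\mathcal H$ be the Hilbert space of the noise. For a continuous path $\omega$ and a bounded set of times $T$, let $A_T(\omega)\in\mathcal H$ be given by $\lambda\one_T(s)\delta_0(y-\omega_s)$. All inner products between such vectors are nonnegative. Put
\[
K_T(\omega,\omega')=\langle A_T(\omega),A_T(\omega')\rangle=\lambda^2\int_T\!\int_T\gamma(s-r)\Lambda(\omega_s-\omega'_r)\,ds\,dr,\qquad K_t=K_{[0,t]} .
\]
Write $\cE(g)=\exp(W(g)-\frac12\|g\|^2)$. For a finite measure $\nu$ and a bounded kernel of the form $K(\omega,\omega')=\langle A(\omega),A(\omega')\rangle$, define
\[
\cM=\int\cE(A(\omega))\,\nu(d\omega),\qquad Z(\nu,K)=Z_p(\nu,K)=\|\cM\|_p .
\]
This norm depends only on $\nu$ and $K$. It is monotone, homogeneous and subadditive in $\nu$. For integers $n$ we have $\EE\cM^n=\int\exp\sum_{i<j}K(\omega^i,\omega^j)\,d\nu^{\otimes n}$.

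Let $P$ be the law of a Brownian motion $B$ started at $0$, and let $P^g$ be the law of $B+g$ for a deterministic path $g$. The Feynman--Kac formula for the regularized equation (see \cite{HHNT}) and a time reversal of the noise give
\begin{equation}\label{FK}
\|u(t,x)\|_p=Z\big(u_0(x+B_t)P,K_t\big).
\end{equation}
The same formula shows that $u\ge0$. If $n>p$, interpolation between $L^1$ and $L^n$ gives $\vartheta\in(0,1)$ such that
\begin{equation}\label{interp}
Z(\one_EP,K_t)\le P(E)^{\vartheta}Z_n(P,K_t)\quad\text{for every event }E.
\end{equation}

We recall Kahane's interpolation formula \cite{Ka}. Let $\cM_\theta$ correspond to the kernel $(1-\theta)K'+\theta K$, and let $\mathsf Q_\theta$ be the associated random measure, normalized to have mass one. Then
\begin{equation}\label{kahane0}
\frac d{d\theta}\EE\cM_\theta^p=\frac{p(p-1)}2\,\EE\big[\cM_\theta^p\,\mathsf Q_\theta^{\otimes2}(K-K')\big].
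\end{equation}
In particular,
\begin{equation}\label{kahane}
K\le K'+b\quad\nu^{\otimes2}\text{-a.e.}\quad\Longrightarrow\quad Z(\nu,K)\le e^{(p-1)b/2}Z(\nu,K').
\end{equation}

We also use the following inequality from \cite[Lemma 4.1]{HLN1} and \cite[Section 4]{HLN2}. Let $p$ be an \emph{integer}, $\tilde B$ a centered Gaussian process, $g$ a deterministic function, and $K$ a finite sum of kernels $K_T$. Then
\begin{equation}\label{shift}
Z\big(\mathrm{Law}(\tilde B+g),K\big)\le Z\big(\mathrm{Law}(\tilde B),K\big).
\end{equation}
Indeed, expand the exponential in the moment formula and write $\Lambda$ as a Fourier integral. The shift multiplies a nonnegative integrand by a factor of modulus one.

The next lemma is a form of Khasminskii's estimate.

\begin{lemma}\label{lem:kato}
Let $V\ge0$ satisfy $p_h*V(s,\cdot)\le b\,m(h)$ for all $s$ and all $h\le1$. Let $\tilde B$ be a Brownian motion or a Brownian bridge on $[0,\sigma]$, plus a deterministic function. If $h_0\le1$ and $bI(h_0)\le1/8$, then
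\[
\EE\exp\int_0^\sigma V(s,\tilde B_s)\,ds\le2^{1+\sigma/h_0}.
\]
\end{lemma}

\begin{proof}
Given the path up to time $r<s$, the variable $\tilde B_s$ is Gaussian with variance between $\frac12\min(s-r,\sigma-s)$ and $s-r$. So the integral over $[r,(r+h_0)\wedge\sigma]$ has conditional mean at most $4bI(h_0)\le\frac12$. By iterated conditioning, its $j$th conditional moment is at most $j!\,2^{-j}$. Its conditional exponential moment is thus at most $2$. Now divide $[0,\sigma]$ into intervals of length at most $h_0$.
\end{proof}

The last lemma of this section removes the noise from a part of the path. It holds for all real $p>1$.

\begin{lemma}\label{lem:remove}
Let $n>p$ be an integer, let $T\subset[0,t]$ be a finite union of intervals, and put $T^c=[0,t]\setminus T$. Let $E\subset E'$ be events, where $E'$ depends only on the path on $T^c$. Let $\nu_\omega$ be the restriction to $E$ of the conditional law of $P^g$, given that the path equals $\omega$ on $T^c$. Suppose that
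\[
\int\exp\big(2n\langle A_T(\zeta),A_{[0,t]}(f)\rangle\big)\,\nu_\omega(d\zeta)\le D\quad\text{for all }\omega\text{ and all }f\in E .
\]
Then $Z(\one_EP^g,K_t)\le D\,Z(\one_{E'}P^g,K_{T^c})$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of the path on $T^c$, restricted to those $\omega$ for which $\nu_\omega\ne0$. Such $\omega$ lie in $E'$. Write $a_\omega=A_{T^c}(\omega)$ and $b_\zeta=A_T(\zeta)$, and set
\[
\cM_0=\int\cE(a_\omega)\nu(d\omega),\quad \mathsf Q(d\omega)=\frac{\cE(a_\omega)}{\cM_0}\nu(d\omega),\quad Y_\omega=\int\cE(b_\zeta)e^{-\langle a_\omega,b_\zeta\rangle}\nu_\omega(d\zeta).
\]
We must estimate $\cM=\cM_0\mathsf Q(Y)$. By the inequalities of Jensen and H\"older,
\[
\EE\cM^p\le(\EE\cM_0^p)^{1-p/n}J^{p/n},\qquad J=\int\EE\big[\cM_0^{p-1}\cE(a_\omega)Y_\omega^n\big]\nu(d\omega).
\]
Expand $Y_\omega^n$ and put $b=\sum_{i\le n}b_{\zeta_i}$. Then
\[
\cE(a_\omega)Y_\omega^n=\int\cE(a_\omega+b)\exp\Big(\sum_{i<j}\langle b_{\zeta_i},b_{\zeta_j}\rangle\Big)\,d\nu_\omega^{\otimes n}.
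\]
Shifting $W$ by $b$ multiplies $\cM_0$ by $\mathsf Q(e^{\langle b,a_\cdot\rangle})\ge1$. The Cameron--Martin formula and Jensen's inequality therefore give
\[
\EE\big[\cM_0^{p-1}\cE(a_\omega+b)\big]
=\EE\big[\cM_0^{p-1}\cE(a_\omega)\,\mathsf Q(e^{\langle b,a_\cdot\rangle})^{p-1}\big]
\le\EE\Big[\cM_0^{p-1}\cE(a_\omega)\int e^{n\langle b,a_{\omega'}\rangle}\mathsf Q(d\omega')\Big].
\]
For fixed $\omega,\omega'$, integrate in $\zeta_n,\dots,\zeta_1$, in this order. The exponent to be integrated in $\zeta_i$ is $\langle b_{\zeta_i},\sum_{j<i}b_{\zeta_j}+na_{\omega'}\rangle$. It is at most a sum of $2n$ terms $\langle b_{\zeta_i},A_{[0,t]}(f)\rangle$ with $f\in E$. By H\"older's inequality each integration contributes at most $D$. Hence $J\le D^n\EE\cM_0^p$, and the lemma follows.
\end{proof}

\section{Main results}

With the conventions $0/0=0$ and $r_+=\max(r,0)$, define
\[
F(t,r)=\sup_{0\le s\le t}\Big\{L(s)-\frac{r_+^2}{2(t-s)}\Big\}.
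\]
By \eqref{kahane}, $L$ is nonnegative and nondecreasing, and so is the function $R$ in \eqref{Rdef}.

\begin{hypothesis}\label{hyp:main}
$\Gamma_\infty=\infty$, and at least one of the following holds.
\begin{itemize}
\item[(A)] $p\ge2$ is an integer, $\gamma\in L^1(\RR)+L^\infty(\RR)$, and $\Lambda(y)\to0$ as $|y|\to\infty$.
\item[(B)] $p>1$ is real, $\gamma$ is arbitrary, and for some constant $C_0$,
\begin{equation}\label{condB}
I(h)\le C_0\,h\,m(h)\quad(0<h\le1),\qquad\lim_{|y|\to\infty}\ \sup_{0<h\le2}\frac{\Lambda_h(y)}{m(h)}=0 .
\end{equation}
\end{itemize}
\end{hypothesis}

Case (A) includes every $\gamma$ that is bounded near infinity, and it allows every singularity of $\Lambda$ compatible with Dalang's condition. The second condition in \eqref{condB} holds whenever $\Lambda$ vanishes at infinity. By scaling, it also holds for $\Lambda(y)=\prod_i|y_i|^{2H_i-2}$. The first condition holds if $m(h)\asymp h^{-\beta/2}$ near $0$ for some $0\le\beta<2$. It always holds when $d=1$, because then $p_r\le(h/r)^{1/2}p_h$ for $r\le h$.

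We begin with the upper bound. For $X\ge0$, let $v_X$ be the solution with initial condition $\one_{\{|y|\ge X\}}$.

\begin{theorem}\label{thm:upper}
Assume Hypothesis \ref{hyp:main} and let $\ep>0$. For all large $t$ and all $X\ge0$, with $Y=\max(X,R(t))$,
\[
\log\|v_X(t,0)\|_p\le F(t,X-\ep Y)+\ep Y^2/t .
\]
\end{theorem}

\begin{proof}
Fix $\eta\in(0,1/12)$ and an integer $n>p$, and put $S=Y^2/t$. Constants denoted by $C_*$ do not depend on $\eta$, while $C$ and $c$ may. No constant depends on $t$, $X$ or the regularization parameter $\delta\le1$. By Lemma \ref{lem:rough} below and \eqref{Gfacts}, uniformly in $X$,
\begin{equation}\label{scales}
t=o(Y),\qquad t=o(S),\qquad G_t\le C_*S .
\end{equation}
By \eqref{approx} and \eqref{FK}, it suffices to prove that for large $t$, with $K_t$ built from $\Lambda_\delta$,
\begin{equation}\label{goal}
\log Z(\one_{\{|B_t|\ge X\}}P,K_t)\le F(t,X-12\eta Y)+C_*\eta S .
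\end{equation}
The left side is at most $L(t)$, so we may assume $X>12\eta Y$. Since $F(t,X)\ge-S/2$, contributions to $Z$ of size $O(e^{-S})$ can be ignored.

\medskip\noindent\emph{Step 1: the range of the covariance.}
We claim that $\Lambda_\delta$ can be replaced by a covariance $\Lambda'$ such that, for a constant $\ell\ge2+2\sqrt d$ depending on $\eta$,
\begin{equation}\label{range}
0\le\Lambda'\le\Lambda_\delta,\qquad\Lambda'(y)\le\eta\ \text{ for }|y|\ge\ell .
\end{equation}
In case (A), take $\Lambda'=\Lambda_\delta$. In case (B), take $\Lambda'=\chi\Lambda_\delta$, where $\chi(y)=\prod_i(1-\sqrt d|y_i|/\ell)_+$ is nonnegative definite. Given $\eta'\in(0,1)$, we can choose $\ell$ so that
\[
p_h*(\Lambda_\delta-\Lambda')(y)\le\eta'm(h)\qquad(y\in\RR^d,\ h\le1).
\]
For $|y|$ larger than some $r_0$, this follows from \eqref{condB}. For $|y|\le r_0$, use $1-\chi(w)\le d(r_0+|w-y|)/\ell$ and $|w|p_h(w)\le C_*p_{2h}(w)$.

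Let $K'$ be the kernel built from $\Lambda'$, and let $K^+=(K_t-K'-\eta S)_+$. Lemma \ref{lem:rough}(ii) gives $\EE\exp((K_t-K')(B^1,B^2)/\eta')\le e^{C_*S}$, with $C_*$ independent of $\eta'$. Also $(K^+)^{2n/p}\le C_*\exp((K_t-K'-\eta S)/\eta')$. In the notation of \eqref{kahane0}, the inequalities of Jensen and Cauchy--Schwarz and \eqref{nmom} yield
\[
\EE\big[\cM_\theta^p\mathsf Q_\theta^{\otimes2}(K^+)\big]
\le\Big(\EE\Big[K^+(B^1,B^2)^{n/p}e^{\sum_{i<j\le n}K_t(B^i,B^j)}\Big]\Big)^{p/n}
\le\exp\Big(C_*S-\frac{p\eta S}{2n\eta'}\Big).
\]
For small $\eta'$ this is at most $e^{-pS}$. Then \eqref{kahane0} and Gronwall's lemma give, for every $\nu\le P$,
\[
Z(\nu,K_t)\le e^{p\eta S/2}\big(Z(\nu,K')+C_*e^{-S}\big).
\]
This proves the claim. From now on all kernels are built from $\Lambda'$. By \eqref{kahane} and \eqref{approx}, they satisfy $Z(P,K_s)\le e^{L(s)}$ for all $s$.

\medskip\noindent\emph{Step 2: skeletons.}
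Divide $[0,t]$ into $\lceil t\rceil$ equal intervals. Keep bisecting every interval whose image under $B$ has diameter greater than $1$. This ends with intervals $J_i=[t_i,t_{i+1}]$, $0\le i<N$. Let $z_i\in\mathbb Z^d$ be such that $B_{t_i}\in z_i+[0,1)^d$. We call $(t_i,z_i)_{i<N}$ the \emph{skeleton} of the path. Let $E$ denote the event that a given skeleton occurs. On $E$,
\begin{equation}\label{close}
|B_s-z_i|\le\ell/2\qquad(s\in J_i).
\end{equation}
Set
\[
\Xi=\sum_i|J_i|^{-1},\qquad\Theta=\sum_i\big(1+\log|J_i|^{-1}\big).
\]
Then $t\le N\le\Theta$ and $N^2\le t\,\Xi$.

The partition is coded by a binary forest with $N$ leaves, $z_0=0$, and the steps $z_{i+1}-z_i$ are bounded. So there are at most $C^N$ skeletons with $N$ intervals. For every $b>0$ we have $1+\log(1/h)\le b/h+C_bh$ on $(0,1]$, hence $\Theta\le b\,\Xi+C_bt$. Consequently, for any $C',c'>0$ there is $C$ with
\begin{equation}\label{sum}
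\sum_{\text{skeletons}}e^{C'\Theta-c'\Xi}\le e^{Ct}.
\end{equation}

Next we show that there is a countable convex combination of shifted Wiener measures such that
\begin{equation}\label{mix}
\one_EP\le C^Ne^{-c\,\Xi}\sum_gw_gP^g .
\end{equation}
Let $J$ be a bisected interval. By dyadic chaining there are $l\ge0$, a dyadic subinterval $J'$ of $J$ of length $2^{-l}|J|$, and a signed coordinate vector $e$, such that the increment $B(J')$ satisfies $e\cdot B(J')\ge b_l:=c_d2^{-l/4}$. The indicator of this event is at most
\[
\exp\Big(-\frac{b_l^2}{2|J'|}\Big)\cdot\exp\Big(\frac{b_l\,e\cdot B(J')}{|J'|}-\frac{b_l^2}{2|J'|}\Big).
\]
The second factor is the density of a shift whose derivative is supported in $J$. The sum of the first factors is at most
\[
\sum_l2d\,2^l\exp\Big(-\frac{c_d^22^{l/2}}{2|J|}\Big)\le Ce^{-c/|J|}.
\]
Multiply these bounds over the minimal bisected intervals, which do not overlap. Summing geometric series over their ancestors gives $\Xi\le2N+8\sum_{J\text{ minimal}}|J|^{-1}$. This proves \eqref{mix}.

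In particular, $P(\Xi>C_1S)\le e^{Ct-cC_1S}$ for every $C_1$. In case (B), \eqref{interp} and \eqref{nmom} let us fix $C_1$ so that $Z(\one_{\{\Xi>C_1S\}}P,K_t)\le e^{-S}$. Thus in case (B) we keep only the skeletons with
\begin{equation}\label{apriori}
\Xi\le C_1S,\qquad\text{and hence}\qquad N\le\sqrt{C_1}\,Y .
\end{equation}
In Steps 3 to 5 we fix a skeleton for which $E$ meets $\{|B_t|\ge X\}$. The constants do not depend on it.

\medskip\noindent\emph{Step 3: stays and transits.}
For $z\in\mathbb Z^d$, let $T_z$ be the union of the $J_i$ with $z_i=z$. Call $z$ \emph{heavy} if $z\in\{z_0,z_{N-1}\}$ or if
\[
\sup_s\int_{T_z}\gamma(s-r)\,dr>\kappa .
\]
We choose the constant $\kappa$ as follows. In case (A), write $\gamma\le\gamma_1+b$ with $\gamma_1\in L^1$, and take $\kappa=\|\gamma_1\|_{L^1}+b$. The last display then forces $|T_z|>1$, so there are at most $t+2$ heavy points. In case (B), \eqref{Gfacts} shows that there are at most $2+C_*N/\kappa$ heavy points, and we take $\kappa$ large. By \eqref{scales} and \eqref{apriori}, in both cases their number is at most $\eta^2Y/(3\ell)$ for large $t$.

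Draw the closed ball of radius $3\ell$ about each heavy point. Two intersecting balls are contained in a ball whose radius is the sum of their radii. Repeating this replacement, we obtain disjoint closed balls $O_j$ whose radii add up to at most $\eta^2Y$. Let $O_j^-$ be the ball concentric with $O_j$ whose radius is smaller by $\ell$. The balls $O_j^-$ cover the $2\ell$-neighborhood of the heavy points.

Call $J_i$ a \emph{stay} in $O_j$ if $z_i\in O_j^-$, and let $\Sigma_j$ be the union of these stays. The first and last intervals are stays. The set $T=[0,t]\setminus\bigcup_j\Sigma_j$ has at most $N$ components $(a_k,b_k)$. We call them \emph{transits} and write $\sigma_k=b_k-a_k$. Let $E'\supset E$ be the event that \eqref{close} holds on every stay.

On $E'$, during $\Sigma_j$ the path lies in $O_j$, at distance at least $\ell/2$ from the boundary. Positions during stays in different balls are therefore at least $\ell$ apart. In particular, adjacent stays belong to the same ball. By \eqref{range},
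\begin{equation}\label{blocks}
K_{T^c}\le K^\circ+\lambda^2\eta G_t\quad\text{on }E'\times E',\qquad\text{where }K^\circ=\sum_jK_{\Sigma_j}.
\end{equation}

Let $\zeta,f\in E$, $s\in T$, and $r\in T_z$ with $z$ heavy. Then $|\zeta_s-f_r|\ge\ell$. With $\Lambda^\ell=\Lambda'\one_{\{|y|<\ell\}}$, it follows that
\[
\langle A_T(\zeta),A_{[0,t]}(f)\rangle\le\lambda^2\eta G_t+\int_TV_f(s,\zeta_s)\,ds,
\]
where
\[
V_f(s,y)=\lambda^2\sum_{z\text{ not heavy}}\int_{T_z}\gamma(s-r)\Lambda^\ell(y-f_r)\,dr .
\]
For $h\le1$ we have $p_h*\Lambda^\ell(y)\le Cm(h)e^{-|y|}$. For $|y|\le2\ell$ this follows from $\Lambda^\ell\le\Lambda_\delta$. For $|y|>2\ell$ it follows from $\int\Lambda^\ell\le Cm(1)$ and the decay of $p_h$. Hence
\[
p_h*V_f(s,\cdot)(y)\le C\kappa\,m(h)\sum_{z\in\mathbb Z^d}e^{-|y-z|}\le Cm(h).
\]
Under $P^g$, given the path on $T^c$, the transits are independent Brownian bridges plus deterministic functions. By Lemma \ref{lem:kato}, the assumption of Lemma \ref{lem:remove} holds with $D=\exp(CN+2n\lambda^2\eta G_t)$. Together with \eqref{blocks}, \eqref{kahane} and \eqref{scales}, this gives, for every $g$,
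\begin{equation}\label{reduced}
Z(\one_EP^g,K_t)\le e^{CN+C_*\eta S}Z(\one_{E'}P^g,K^\circ).
\end{equation}

\medskip\noindent\emph{Step 4: moving the stays in space and time.}
Apply Lemma \ref{lem:balls} below to the balls $O_j$. It provides a map $\Psi$ and groups $U$ with $\sum_U\rho_U\le\eta^2Y$. Transit $k$ leads from a group $U_k^-$ to a group $U_k^+$, possibly the same one. Let $d_k=\operatorname{dist}(U_k^-,U_k^+)$, and call the transit \emph{long} if $\eta d_k\ge\rho_{U_k^-}+\rho_{U_k^+}$. For a long transit,
\begin{equation}\label{contract}
|\Psi(y)-\Psi(y')|\le2\eta|y-y'|\qquad(y\in U_k^-,\ y'\in U_k^+).
\end{equation}

Regard the groups as the vertices of a directed graph whose edges are the transits. Give edge $k$ the length $(1-\eta)\sigma_k$ if it is long, and length $0$ otherwise. Let $\phi(U)$ be the directed distance from the group of the first stay to $U$, and let $\tau$ be its value at the group of the last stay. Put
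\[
\sigma_k'=\sigma_k-\phi(U_k^+)+\phi(U_k^-).
\]
By the triangle inequality, $\sigma_k'\ge\eta\sigma_k$ for long transits and $\sigma_k'\ge\sigma_k$ for the others.

Consider a shortest path without repeated vertices from the first group to the last. The diameters of its vertices add up to at most $4\eta Y$. The $d_k$ of its edges that are not long add up to at most $2\eta Y$. Since some path in $E$ has $|B_t|\ge X$, the $d_k$ of its long edges add up to at least $X-6\eta Y>0$. Their $\sigma_k$ add up to $\tau/(1-\eta)$. Thus $0<\tau<t$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{energy}
H:=\sum_{k\text{ long}}\frac{d_k^2}{2\sigma_k}\ge(1-\eta)\frac{(X-6\eta Y)^2}{2\tau}.
\end{equation}

We now transform the path on $T^c$. For $O_j\subset U$, move the piece on $\Sigma_j$ earlier in time by $\phi(U)$. Translate it in space by the vector by which $\Psi$ moves $O_j$, and then by $-\Psi(0)$. The stays keep their order, the gaps between them have lengths $\sigma_k'>0$, and the last stay ends at $t-\tau$. By stationarity, each $K_{\Sigma_j}$ is unchanged. So $K^\circ$ is at most the kernel $K_{t-\tau}$ of the new paths, however their gaps are filled.

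Under $P$, the increments within stays and the jumps $y_k=B_{b_k}-B_{a_k}$ are independent. The transformation preserves the former and adds a constant to each $y_k$. On $E'$ the new jump is $y_k'=\Psi(B_{b_k})-\Psi(B_{a_k})$, so $|y_k'|\le|y_k|$. Using also \eqref{contract}, we get on $E'$
\[
\frac{p_{\sigma_k}(y_k)}{p_{\sigma_k'}(y_k')}\le\Big(\frac{\sigma_k'}{\sigma_k}\Big)^{d/2}\exp\Big(-(1-4\eta)\frac{d_k^2}{2\sigma_k}\one_{\{k\text{ long}\}}\Big).
\]
Moreover,
\begin{equation}\label{jac}
\sum_k\log^+(\sigma_k'/\sigma_k)\le\sum_k\sigma_k'+\sum_k\log^+(1/\sigma_k)\le2\Theta .
\end{equation}
The image of $\one_{E'}P$ is therefore at most $e^{d\Theta-(1-4\eta)H}$ times the law of a Brownian motion observed on the shifted stays. By \eqref{reduced} and \eqref{kahane},
\begin{equation}\label{first}
\log Z(\one_EP,K_t)\le L(t-\tau)-(1-4\eta)H+C\Theta+C_*\eta S .
\end{equation}

\medskip\noindent\emph{Step 5: a second estimate in case} (A).
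Under $P^g$, write each jump $y_k$ as a centered Gaussian vector of variance $\sigma_k\wedge\sigma_k'$ plus an independent remainder. Let $\tilde P$ be the law on $T^c$ obtained by deleting the remainders and the shift $g$. Conditioning on the remainders and using Minkowski's inequality and \eqref{shift}, we get $Z(P^g,K^\circ)\le Z(\tilde P,K^\circ)$.

We have $p_{\sigma_k\wedge\sigma_k'}\le\max(1,\sigma_k'/\sigma_k)^{d/2}p_{\sigma_k'}$. So the time shifts of Step 4, with no translation in space, and \eqref{jac} give $Z(\tilde P,K^\circ)\le e^{d\Theta+L(t-\tau)}$. With \eqref{mix} and \eqref{reduced}, this yields
\begin{equation}\label{second}
\log Z(\one_EP,K_t)\le L(t-\tau)-c\,\Xi+C\Theta+C_*\eta S .
\end{equation}

\medskip\noindent\emph{Step 6: summation.}
In case (A), average \eqref{first} and \eqref{second} with weights $1-\eta$ and $\eta$. In case (B), add $\eta(S-\Xi/C_1)\ge0$ to the right side of \eqref{first}. In both cases,
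\[
\log Z(\one_EP,K_t)\le L(t-\tau)-(1-5\eta)H+C_*\eta S+C\Theta-c\,\Xi .
\]
By \eqref{energy} and $X\le Y$, we have $(1-5\eta)H\ge(X-12\eta Y)^2/(2\tau)$. The first two terms on the right thus add up to at most $F(t,X-12\eta Y)$. Summing over the skeletons with \eqref{sum}, and using $t=o(S)$, we obtain \eqref{goal}.
\end{proof}

It remains to prove the two lemmas used above.

\begin{lemma}\label{lem:rough}
Let $S_t=R(t)^2/t$.
\begin{itemize}
\item[(i)] For all $t,h>0$,
\begin{equation}\label{OU}
L(t)\ge\frac{p-1}2\lambda^2G_t\,m(h)-\frac{dt}{4h}.
\end{equation}
If $\Gamma_\infty=\infty$, then $S_t\ge ct\Gamma_t$ for large $t$.
\item[(ii)] Assume Hypothesis \ref{hyp:main}(B), and let $b>0$. There is $C_b$ such that, for large $t$, every path $f$, and every $\tilde\Lambda\ge0$ with $p_h*\tilde\Lambda\le b\,m(h)$ for $h\le1$,
\[
\EE\exp\int_0^t\!\int_0^t\gamma(s-r)\tilde\Lambda(B_s-f_r)\,ds\,dr\le e^{C_bS_t}.
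\]
In particular, for each $n$ there is $C$ such that the kernels built from $\Lambda_\delta$ satisfy, for independent Brownian motions $B^i$,
\begin{equation}\label{nmom}
\EE\exp\Big(2\sum_{i<j\le n}K_t(B^i,B^j)\Big)\le e^{CS_t}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Work with $\Lambda_\delta$. Let $\nu$ be the law of the Ornstein--Uhlenbeck process $d\omega=-h^{-1}\omega\,ds+dB$ started at $0$. Its coordinates have variance at most $h/2$. So its relative entropy with respect to $P$ is at most $dt/(4h)$, and $\bar A=\int A_{[0,t]}\,d\nu$ satisfies $\|\bar A\|^2\ge\lambda^2G_tm(h+\delta)$. Take $g=(p-1)\bar A$. The inequalities of H\"older and Jensen give
\[
e^{L(t)}e^{\frac{p-1}2\|\bar A\|^2}\ge\EE[\cM\,\cE(g)]=\int e^{\langle g,A_{[0,t]}\rangle}dP\ge e^{(p-1)\|\bar A\|^2-dt/(4h)} .
\]
Letting $\delta\to0$ proves \eqref{OU}. By \eqref{Gfacts},
\begin{equation}\label{Slow}
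S_t\ge L(t/2)\ge\frac{p-1}{16}\lambda^2t\,\Gamma_t\,m(h)-\frac{dt}{8h}.
\end{equation}
The choice $h=1$ finishes the proof of (i).

(ii) Since $hm(h)\le I(h)\to0$ as $h\to0$, for large $t$ there is $h_t\le1$ with $(p-1)\lambda^2\Gamma_th_tm(h_t)=4d$. By \eqref{Slow}, $S_t\ge dt/(8h_t)$. The first condition in \eqref{condB} reads $(\log I)'(h)\ge1/(C_0h)$. Hence, for $\theta\le1$,
\[
\Gamma_tI(\theta h_t)\le\theta^{1/C_0}\Gamma_tI(h_t)\le C\theta^{1/C_0}.
\]
Apply Lemma \ref{lem:kato} with $2b\Gamma_t$ in place of $b$ and $h_0=\theta h_t$, where $\theta$ is small and independent of $t$. This proves the first bound, and \eqref{nmom} follows by H\"older's inequality.
\end{proof}

The merging rule in the next lemma comes from the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}.

\begin{lemma}\label{lem:balls}
Let $O_j$ be finitely many disjoint closed balls, and let $\eta\in(0,1)$. There are a $1$-Lipschitz map $\Psi:\bigcup_jO_j\to\RR^d$, which is a translation on each ball, and a partition of the balls into groups, with the following property. If $U$ is the union of the balls in a group and $\rho_U$ is the sum of their radii, then
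\[
|\Psi(y)-\eta y|\le\rho_U\quad(y\in U),\qquad\operatorname{diam}U\le4\rho_U/\eta .
\]
\end{lemma}

\begin{proof}
For $0\le\theta\le\log(1/\eta)$, translate each ball and its contents so that its center solves $\dot c=-c$. When two balls meet, enclose them in one ball whose radius is the sum of their radii. Repeat until the balls are disjoint, and resume the motion. There are finitely many mergers. Let $\Psi(y)$ be the final position of $y$, and group together the original balls that end in the same ball.

If $y,y'$ are carried by the same ball, their distance is constant. If they are carried by disjoint balls with centers $c,c'$ and radii $r,r'$, then
\[
\frac d{d\theta}|y-y'|^2=-2(y-y')\cdot(c-c')\le-2|c-c'|\,(|c-c'|-r-r')\le0 .
\]
So $\Psi$ is $1$-Lipschitz. A point of $U$ satisfies $|\dot y+y|=|y-c|\le\rho_U$, which gives $|\Psi(y)-\eta y|\le\rho_U$. Since $\operatorname{diam}\Psi(U)\le2\rho_U$, the bound on $\operatorname{diam}U$ follows.
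\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp:main} and let $\ep>0$. For all large $t$ and all $x\in\RR^d$, with $Y=\max(|x|,R(t))$,
\begin{equation}\label{profile}
F(t,|x|+\ep Y)-\frac{\ep Y^2}t\le\log\|u(t,x)\|_p\le F(t,|x|-\ep Y)+\frac{\ep Y^2}t .
\end{equation}
In particular, the front lies at $R(t)$ in every direction:
\begin{align}
\liminf_{t\to\infty}\frac t{R(t)^2}\inf_{|x|\le\varrho R(t)}\log\EE u^p(t,x)&\ge\frac p2(1-\varrho^2)>0\qquad(0<\varrho<1),\label{inside}\\
\limsup_{t\to\infty}\frac t{R(t)^2}\sup_{|x|\ge\varrho R(t)}\log\EE u^p(t,x)&\le\frac p2(1-\varrho^2)<0\qquad(\varrho>1).\label{outside}
\end{align}
\end{theorem}

\begin{proof}
The upper bound in \eqref{profile} follows from Theorem \ref{thm:upper}, because
\[
\|u(t,x)\|_p\le\|u_0\|_\infty\|v_{(|x|-M)_+}(t,0)\|_p .
\]
For the lower bound, apply Theorem \ref{thm:upper} at time $s$, with $X=\ep R(s)/2$ and an error parameter much smaller than $\ep^2$. We have $F(s,r)\le L(s)-r_+^2/(2s)$ and $R(s)^2/s\to\infty$. Hence there is $s_0$ such that $\|v_X(s,0)\|_p\le\frac12e^{L(s)}$ for $s\ge s_0$, and so
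\[
\|v_0(s,0)-v_X(s,0)\|_p\ge\tfrac12e^{L(s)}.
\]
For $s_0\le s<t$, use \eqref{kahane} to replace $K_t$ by $K_s$ in \eqref{FK}, and restrict to $\{|B_s|<X\}$. After letting $\delta\to0$, we get
\[
\|u(t,x)\|_p\ge\frac{e^{L(s)}}2\inf_{|y|<X}p_{t-s}*u_0(x+y)
\ge\frac{\|u_0\|_{L^1}}{2(2\pi t)^{d/2}}\exp\Big(L(s)-\frac{(|x|+X+M)^2}{2(t-s)}\Big).
\]
For large $t$ we have $X+M\le\ep Y$, and $\log t=o(Y^2/t)$. The values $s<s_0$ in the definition of $F$ are covered by $L(s)\le L(s_0)$ and $\|u(t,x)\|_p\ge p_t*u_0(x)$. This proves \eqref{profile}.

Finally, write
\[
L(s)-\frac{r^2}{2(t-s)}=\frac{2(t-s)L(s)-r^2}{2(t-s)}.
\]
It follows that $F(t,r)\ge(R(t)^2-r^2)/(2t)$ for $0<r<R(t)$, and that the reverse inequality holds for $r>R(t)$. Inserting these bounds in \eqref{profile} and letting $\ep\to0$ gives \eqref{inside} and \eqref{outside}.
\end{proof}

\begin{remark}
The same argument shows that, for any positive function $\theta_t$,
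\[
\inf\Big\{\varrho>0:\limsup_{t\to\infty}\frac1{t\theta_t^2}\sup_{|x|\ge\varrho t\theta_t}\log\EE u^p(t,x)<0\Big\}=\limsup_{t\to\infty}\frac{R(t)}{t\theta_t}.
\]
For the function $\theta_t$ of \cite{HHN}, the left side is the index $\bar\nu(p)$, which Theorem 3.1 of that paper bounds by $1$.\footnote{When comparing lower bounds, note that the proof of Theorem 3.4 in the arXiv version of \cite{HHN} has the factor $4$ in place of $2$ in the identity $G_t=2\int_0^t(t-r)\gamma(r)\,dr$. This affects the constant stated there.}
\end{remark}

\begin{corollary}\label{cor:explicit}
\begin{itemize}
\item[(i)] If $\Lambda$ is bounded and continuous and $\Gamma_\infty=\infty$, then for every $p>1$,
\[
R(t)^2\sim(p-1)\lambda^2\Lambda(0)\sup_{0\le s\le t}(t-s)G_s .
\]
\item[(ii)] If $L$ is regularly varying with index $a>0$, then
\[
R(t)\sim a^{\frac a2}(a+1)^{-\frac{a+1}2}\sqrt{2tL(t)} .
\]
\end{itemize}
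\end{corollary}

\begin{proof}
For (i), \eqref{kahane} gives $L(s)\le\frac12(p-1)\lambda^2\Lambda(0)G_s$. For the converse, use \eqref{OU} with $h$ small, and note that $\sup_s(t-s)G_s\ge t^2\Gamma_t/16$. For (ii), $L(\sigma t)/L(t)\to\sigma^a$ uniformly on $[0,1]$, and the maximum of $\sigma^a(1-\sigma)$ is $a^a(a+1)^{-a-1}$.
\end{proof}

For example, if $\gamma(t)=(1+|t|)^{-1}$ and $\Lambda$ is continuous and vanishes at infinity, the front lies at $\lambda t\sqrt{(p-1)\Lambda(0)(\log t)/2}$.

As a second example, let $\gamma(t)=|t|^{-\alpha_0}$ with $0<\alpha_0<1$. Let $\Lambda$ be a Riesz kernel, a fractional kernel or the Dirac mass, homogeneous of degree $-\beta>-2$. Then $t^{-a}L(t)$ has a finite positive limit, with $a$ as in \eqref{gap}. This is due to Chen \cite{Ch} for integers $p\ge2$ and to L\^e \cite{Le} for real $p\ge2$. By Corollary \ref{cor:explicit}(ii), the front coincides with the lower bound in \eqref{gap}.

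For bounded $\Lambda$, the next result shows that \eqref{outside} holds for all non-integrable $\gamma$ if and only if $\Lambda$ vanishes at infinity.

\begin{proposition}
Let $p>1$, and let $\Lambda$ be bounded and continuous with $\limsup_{|y|\to\infty}\Lambda(y)>0$. There are a bounded covariance $\gamma$ with $\Gamma_\infty=\infty$, a number $\varrho>1$, times $t_k\to\infty$ and points $x_k$ such that $|x_k|\sim\varrho R(t_k)$ and $\|u(t_k,x_k)\|_p\to\infty$.
\end{proposition}

\begin{proof}
Choose $\theta>0$ with $\theta\Lambda(0)<\limsup\Lambda$. Put $b=\frac12(p-1)\lambda^2\Lambda(0)$, $\varrho^2=1+\theta/4$ and $t_0=1$. Choose $x_k$ with $\Lambda(x_k)\ge\theta\Lambda(0)$, and define $t_k$ by $|x_k|^2=\frac12\varrho^2b\,k!\,t_k^2$. We take $|x_k|$ so large that $k!\,t_k^{-1/2}\le2^{-k}/t_{k-1}$. Let $\varphi_k$ be the triangular probability density on $[-\sqrt{t_k},\sqrt{t_k}]$, and set
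\[
\gamma(s)=\sum_{k\ge1}k!\Big(\varphi_k(s)+\tfrac12\varphi_k(s-\tfrac34t_k)+\tfrac12\varphi_k(s+\tfrac34t_k)\Big).
\]
This function is bounded, nonnegative, nonnegative definite and not integrable. On $[-t_k,t_k]$, the terms other than the $k$th have total mass $o(k!)$. Thus, uniformly in $\sigma\in[0,1]$,
\[
G_{\sigma t_k}=k!\,t_k\big(\sigma+(\sigma-\tfrac34)_++o(1)\big).
\]
Corollary \ref{cor:explicit}(i) gives $R(t_k)^2\sim\frac12b\,k!\,t_k^2$, so $|x_k|\sim\varrho R(t_k)$.

Restrict \eqref{FK} to the paths $x_k+B$ that lie within $\ep$ of $x_k$ on $[0,t_k/4]$ and within $\ep$ of $0$ on $[3t_k/4,t_k-1]$. Their mass under $u_0(x_k+B_{t_k})P$ is at least $\exp(-(|x_k|+2\ep)^2/t_k-C_\ep t_k)$. Since $\Lambda$ is uniformly continuous, any two such paths satisfy
\[
K_{t_k}\ge\lambda^2\Lambda(0)\,k!\,t_k\big(\tfrac12+\tfrac\theta4-o(1)\big),
\]
where $k\to\infty$ and then $\ep\to0$. By \eqref{kahane},
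\[
\liminf_{k\to\infty}\frac{\log\|u(t_k,x_k)\|_p}{b\,k!\,t_k}\ge\frac12+\frac\theta4-\frac{\varrho^2}2=\frac\theta8>0 .\qedhere
\]
\end{proof}

We turn to integrable time covariances. Here no condition on $\Lambda$ beyond those of Section 2 is needed.

\begin{theorem}\label{thm:finite}
Let $\Gamma_\infty<\infty$ and let $p>1$ be real. There is an even concave function $\cL:\RR^d\to\RR$, independent of $u_0$, such that
\[
\frac1t\log\|u(t,x_t)\|_p\to\cL(q)\quad\text{whenever }\frac{x_t}t\to q,\qquad\text{and}\qquad\frac{L(t)}t\to\cL(0).
\]
The upper limit in \eqref{Sdef} is a limit and equals $p\max_{|q|\ge\alpha}\cL(q)$.

Let $c_p=\max\{|q|:\cL(q)\ge0\}$. Then $\mathscr S(\alpha)<0$ for $\alpha>c_p$. If $\cL(0)>0$, then $\mathscr S(\alpha)>0$ for $\alpha<c_p$. Moreover $c_p\ge\sqrt{\cL(0)/2}$, and $c_p\le\sqrt{2\cL(0)}$ if $p$ is an integer.
\end{theorem}

\begin{proof}
Let $Q=[-\frac12,\frac12]^d$, and let $P_Q$ be the law of a Brownian motion started uniformly in $Q$. Define
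\[
w(t,x)=\lim_{\delta\to0}\log Z(\one_{\{B_t\in x+Q\}}P_Q,K_t).
\]
The limit exists as in \eqref{approx}, and it is even in $x$. All the estimates below are uniform in $\delta$. Lemma \ref{lem:kato} gives $Z_n(P,K_t)\le e^{Ct}$ for $t\ge1$. By \eqref{interp},
\begin{equation}\label{gauss}
\max\{w(t,x),\log\|u(t,x)\|_p\}\le Ct-c|x|^2/t\qquad(t\ge1).
\end{equation}

By \eqref{kahane}, replacing $K_{t+s+1}$ with $K_{[0,t]}+K_{[t+1,t+s+1]}$ can only decrease $Z$. This kernel corresponds to independent noises on the two intervals. Since $p_1\ge e^{-c_0}$ on $Q-Q$ for some $c_0$, we obtain
\begin{equation}\label{super}
w(t+s+1,x+y)\ge w(t,x)+w(s,y)-c_0 .
\end{equation}
Let $\cL(q)$ be the upper limit of $w(s,y)/s$ as $s\to\infty$ and $y/s\to q$. By the first moment and \eqref{gauss},
\[
-|q|^2/2\le\cL(q)\le C-c|q|^2 .
\]

Let $x_t/t\to q$. Fix $s$, $y$ and $\ep\in(0,1)$, and put $j=\lfloor(1-\ep)t/(s+1)\rfloor$. Join $j$ blocks of length $s$ by unit gaps as in \eqref{super}, and drop the noise during the remaining time. For $u$, also put a unit gap before the first block, and use the evenness of $w$. This shows that both $w(t,x_t)$ and $\log\|u(t,x_t)\|_p$ are at least
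\[
j\,(w(s,y)-c_0)-\frac{|x_t-jy|^2}{2\ep t}-o(t).
\]
Divide by $t$ and let $t\to\infty$. Then let $(s,y)$ run along a sequence that attains $\cL(q)$, and finally let $\ep\to0$. Both lower limits are at least $\cL(q)$. In particular $w(t,x_t)/t\to\cL(q)$, and \eqref{super} shows that $\cL$ is concave. Being even, $\cL$ is largest at $0$.

For the upper bound, apply Lemmas \ref{lem:kato} and \ref{lem:remove} with $T=(0,1)$. Since $p_1\le C\sum_{z\in\mathbb Z^d}e^{-|z|^2/4}\one_{z+Q}$, we get
\[
\|u(t,x)\|_p\le C\sum_{z\in\mathbb Z^d}\sum_{z'}e^{-|z|^2/4}e^{w(t-1,z'-z)},
\]
where $z'$ runs over the lattice points with $|x+z'|\le M+\sqrt d$. By \eqref{gauss}, the terms with $|z|>t^{3/4}$ are superexponentially small. This proves the limit for $u$. The same bound, with $z'$ running over $\mathbb Z^d$, gives $\limsup L(t)/t\le\max\cL=\cL(0)$. The matching lower bound follows from $\|u(t,0)\|_p\le\|u_0\|_\infty e^{L(t)}$.

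The convergence just proved is locally uniform in $q$. Together with \eqref{gauss}, it gives the formula for $\mathscr S$. The statements about its sign follow from concavity. Concavity also gives
\[
\cL(q)\ge\tfrac12\cL(0)+\tfrac12\cL(2q)\ge\tfrac12\cL(0)-|q|^2,
\]
hence $c_p\ge\sqrt{\cL(0)/2}$. Finally, for a unit vector $e$ and $r\ge0$ we have $\one_{\{e\cdot B_t\ge r\}}P\le e^{-r^2/(2t)}P^g$, where $g_s=sre/t$. For integer $p$, \eqref{shift} then gives $\cL(q)\le\cL(0)-|q|^2/2$, so $c_p\le\sqrt{2\cL(0)}$.
\end{proof}

The upper bound on $c_p$ is the speed found in \cite{HLN1} for noise that is white in time. The lower bound is $\lim_{t\to\infty}R(t)/t$.

\begin{remark}
Suppose that $\Gamma_\infty=\infty$ and that $\Lambda$ vanishes at infinity. Theorem \ref{thm:main} then leaves out only kernels in dimension $d\ge2$ that violate the first condition in \eqref{condB}, such as logarithmic corrections of $|y|^{-2}$. For these kernels it covers integer $p$ with $\gamma\in L^1+L^\infty$, and we do not know whether it extends to other $p$ or $\gamma$. For $\Gamma_\infty<\infty$, we have characterized $c_p$ through $\cL$ but have not found a closed formula for it.
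\end{remark}

\end{document}
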